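# Tight Lagrangian submanifolds of Hermitian symmetric spaces, and tight spheres in flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the tight and the globally tight Lagrangian submanifolds of every Hermitian symmetric space of compact type, with no assumption on their topology. This solves a problem posed by Oh in 1991. We also extend the Gorodski–Podestà classification of tight homology spheres to all simply connected compact homogeneous Kähler manifolds, and add a family missing from their list.

## 1. Introduction

Let $M$ be a simply connected compact homogeneous Kähler manifold, and let $G$ be the identity component of its isometry group. The moment map realizes $M$ as an adjoint orbit in $\mathfrak g$. Lagrangian submanifolds are assumed smooth, closed, connected and embedded. Write $b(L)$ for the sum of the $\mathbb Z_2$-Betti numbers of $L$.

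A Lagrangian $L$ is *globally tight* if $\#(L\cap gL)=b(L)$ for every $g\in G$ for which the intersection is transversal. It is *tight* if this holds for all such $g$ near the identity. A *real form* is a component of the fixed set of an antiholomorphic involutive isometry.

**Known results.** Oh [Oh] proved that the tight Lagrangians in $\mathbb CP^n$ are $\mathbb RP^n$ and, for $n=1$, the round circles. He asked for the classification in the other Hermitian symmetric spaces, and whether real forms are the only examples. Iriyeh and Sakai [IS] settled $S^2\times S^2$ with equal radii. Gorodski and Podestà [GP] treated irreducible $M$, assuming that $L$ is a $\mathbb Z_2$-homology sphere. To our knowledge, these are the only classification results.

In the other direction, Tanaka and Tasaki [TT] proved that real forms of Hermitian symmetric spaces of compact type are globally tight. This was extended to real flag manifolds in [IIOST].

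**New results.** Let $M\subset\mathfrak g$ be an irreducible Hermitian symmetric space of tube type. Fix $o\in M$, with stabilizer $H$ and decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak p$. Let $\Sigma\subset\mathfrak p$ be the Shilov boundary of the dual bounded domain, scaled to lie in the sphere of radius $|o|$. Put
$$\Sigma_\varphi=\cos\varphi\cdot o+\sin\varphi\cdot\Sigma\subset M,\qquad 0<\varphi<\pi .$$
We call these $H$-orbits, and their images under $G$, *latitudes*. Examples are the round circles in $S^2$ and the Gelfand–Cetlin fibres $U(2)\subset \mathrm{Gr}_2(\mathbb C^4)$ of [NU].

**Theorem A.** *Let $M$ be a Hermitian symmetric space of compact type, possibly reducible, with any invariant Kähler metric. Let $L\subset M$ be Lagrangian.*

1. *$L$ is globally tight if and only if it is a real form.*
2. *$L$ is tight if and only if there are decompositions*
$$M=M_0\times M_1\times\dots\times M_k,\qquad L=L_0\times L_1\times\dots\times L_k\qquad(k\ge0),$$
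*where $L_0$ is a real form of $M_0$ (which may be a point) and, for $j\geq1$, $L_j$ is a latitude in an irreducible space $M_j$ of tube type.*

In particular, real forms are the only tight Lagrangians exactly when $M$ has no factor of tube type.

**Theorem B.** *Let $M$ be any simply connected compact homogeneous Kähler manifold, and let $L\subset M$ be a Lagrangian $\mathbb Z_2$-homology sphere. Then $L$ is tight if and only if $(M,L)$ is, up to holomorphic homothety, one of the following:*

- *(a) the real form $S^n$ of the quadric $Q^n$, $n\ge2$;*
- *(b) the orbit $M$ of Hermitian matrices of size $n+1$ with spectrum $(a,0,\dots,0,-b)$, where $n\geq1$ and $a,b>0$, together with*
$$L=\left\{\begin{pmatrix}0&z\\ z^*&a-b\end{pmatrix}: z\in\mathbb C^n,\ |z|^2=ab\right\};$$
- *(c) the real form $S^{4n+3}$ of $Sp(n+2)/(U(2)\times Sp(n))$, $n\ge1$;*
- *(d) the real form $S^{15}$ of $F_4/(T^1\cdot Spin(7))$.*

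*In case (b) with $a\ne b$, $L$ is neither globally tight nor a real form. In all other cases it is both.*

For $n\geq2$ and $a\neq b$, the metric in (b) is not Einstein. These examples are missing from [GP, Theorem 1], which asserts that the metric is Kähler–Einstein and that $L$ is a real form. We do not classify tight Lagrangians other than homology spheres in non-symmetric $M$.

**Method.** The earlier classifications use the fact that Morse height functions on a tight Lagrangian are perfect. This does not suffice for Theorem A (see the remark in §6). We also use the fact that $L$ and $gL$ have no fold tangency for $g$ near the identity. If $L$ is not totally geodesic, there is a fold tangency for some $g$ near a geodesic symmetry. Hence a certain determinant on the complexified isotropy group must factor, and the growth of its factors determines the tangent spaces of $L$.

## 2. Two consequences of tightness

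The Hamiltonian of $X\in\mathfrak g$ is the height function $\mu_X(x)=\langle X,x\rangle$. A Lagrangian $L$ with second fundamental form $\mathrm{II}$ has the symmetric cubic form
$$C(u,v,w)=\langle \mathrm{II}(u,v),Jw\rangle=\langle C_uv,w\rangle .$$
We write $C(v)=C(v,v,v)$.

Identify a neighbourhood of $L$ symplectically with a neighbourhood of the zero section of $T^*L$. For $g$ near $1$, $gL$ is the graph of an exact form $dF_g$, depending smoothly on $g$. The points of $L\cap gL$ are the critical points of $F_g$, and transversality means that $F_g$ is Morse. So a transversal intersection has at least $b(L)$ points. Since $G$ is transitive, $g\mapsto dF_g(x)$ is a submersion for each $x$, and the transversal $g$ are dense.

As $t\to0$, $F_{\exp tX}/t$ converges smoothly to $\pm\mu_X|_L$, up to constants. Thus on a tight $L$ every Morse height function has exactly $b(L)$ critical points, and so has only one local maximum. The next lemma is Kuiper's argument [K].

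**Lemma 1.** *Let $L$ be tight. If the differential and the Hessian of $\mu_X|_L$ vanish at one point $x$, then $\mu_X|_L$ is constant.*

*Proof.* Since $L$ lies in a sphere centred at $0$, $\mu_x|_L$ has a nondegenerate maximum at $x$. Hence $\mu_{x+sX}|_L$ has a nondegenerate local maximum at $x$ for every $s\in\mathbb R$. If $\mu_X|_L$ is not constant, this maximum is not global for some $s$. A nearby Morse height function then has two local maxima. ∎

The second lemma is a nonlinear analogue of the Dupin property of taut submanifolds.

**Lemma 2.** *Let $L$ be tight. There is a neighbourhood $\mathcal U$ of $1\in G$ such that, if $g\in\mathcal U$, $x\in L\cap gL$ and $T_xL\cap T_x(gL)$ is a line $\mathbb Rv$, then $C^L(v)=C^{gL}(v)$.*

*Proof.* Let $\mathcal U$ be an open neighbourhood on which $F_g$ is defined and tightness holds. The Hessian of $F=F_g$ at $x$ has kernel $\mathbb Rv$.

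A curve in $L$ with initial velocity $v$ and its image under $dF:L\to gL$ have the same initial velocity. The difference of their accelerations is therefore independent of the connection. Its symplectic product with $v$ is $\pm d^3F(v,v,v)$ when computed in cotangent coordinates. It is $\pm(C^{gL}(v)-C^L(v))$ when computed with the Levi-Civita connection.

Suppose this number is nonzero. In suitable coordinates on a closed ball $\mathcal B$ around $x$,
$$F=F(x)+u_1^3+\sum_{m>1}\pm u_m^2 .$$
Let $\psi$ be a small positive multiple of $u_1$, cut off inside $\mathcal B$. Then $F+\psi$ has no critical point in $\mathcal B$. The same holds for $F_{g'}+\psi$ when $g'$ is near $g$.

Choose a path $g_s$ starting at $g$ with $\partial_s\,dF_{g_s}(x)|_{s=0}=-du_1$. After solving for the other variables, the critical point equation becomes
$$3u_1^2-s+O(s|u_1|+s^2)=0.$$
For small $s>0$ there are thus two nondegenerate critical points in $\mathcal B$. They persist when we perturb $g_s$ to a transversal $g'$. Then $F_{g'}+\psi$ is a Morse function with at most $b(L)-2$ critical points, which is impossible. ∎

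## 3. Jordan subspaces and latitudes

In §§3–6, $M=\prod M_j$ is Hermitian symmetric, with irreducible factors $M_j$. The stabilizer $H=\prod H_j$ of a point acts faithfully on the tangent space $E=\bigoplus E_j$, and $H_j$ contains the scalars of modulus one. Let $\mathbf H=\prod\mathbf H_j\subset GL(E)$ be its complexification. On $E$, the notation $\langle\, ,\rangle$ denotes the Hermitian product, linear in the first variable.

We use the following standard facts [Lo, FK]. The space $E_j$ is a simple positive Hermitian Jordan triple, of dimension $n_j$ and rank $r$. We scale its product so that primitive tripotents have length one.

- **(J1)** The nonzero multiples of primitive tripotents form a single $\mathbf H_j$-orbit $\mathcal X_j$, the highest weight orbit. Every vector has the form $\sum_1^r s_mc_m$, with $s_m\ge0$ and with $c_1,\dots,c_r$ a frame of orthogonal primitive tripotents. The maximal tripotents are the sums $c_1+\dots+c_r$. They form one $H_j$-orbit, the Shilov boundary.
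- **(J2)** For primitive $c$, the operator $D=\{c,c,\cdot\}\in i\mathfrak h_j$ has eigenvalues in $\{1,\frac12,0\}$, and its $1$-eigenspace is $\mathbb Cc$. Moreover $\operatorname{tr}D\le n_j/r$, with equality exactly in tube type.
- **(J3)** In tube type, a maximal tripotent $e$ is the unit of a simple Euclidean Jordan algebra $A(e)$, which is a Lagrangian subspace of $E_j$. It is spanned by its primitive idempotents $c$, which are primitive tripotents with $\langle c,e\rangle=1$. The Lie algebra $\mathfrak h_j$ is spanned by the derivations of $A(e)$ and the operators $v\mapsto iav$ with $a\in A(e)$.

We call the spaces $A(e)$ *Jordan subspaces*. They exist only in factors of tube type.

A totally geodesic Lagrangian is a real form. Indeed, its tangent space $T$ at a point is curvature invariant. By the Kähler identities, the conjugation fixing $T$ preserves the curvature tensor, so it extends to an isometry of $M$.

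Let $x(t)$ be a curve in a Lagrangian $L$, with $x(0)=x$ and $x'(0)=u\in T=T_xL$. Parallel transport in $M$ along this curve is induced by elements $a_t\in G$, with $a_0=1$ and $a_tx=x(t)$. By the definition of $C$,
$$T_t:=a_t^{-1}T_{x(t)}L=(1+iS_t)T,\qquad S_t=tC_u+O(t^2), \tag{1}$$
where $S_t$ is a symmetric operator on $T$.

**Lemma 3.** *Let $L\subset M_1\times M'$ be Lagrangian. Suppose that all its tangent spaces near $x$ contain a Jordan subspace tangent to $M_1$. Then $T_xL=A(e)\oplus T'$ with $T'$ tangent to $M'$, and there is $\kappa\in\mathbb R$ with*
$$C(a+v')=\kappa\langle a^2,a\rangle+C(v')\qquad(a\in A(e),\ v'\in T').$$

*Proof.* The splitting holds because $A=A(e)$ is Lagrangian in $E_1$. Each $T_t$ in (1) splits in the same way, with first summand in the orbit $H_1A$. So every $C_u$ preserves $A$ and $T'$, and $C$ has no mixed terms.

By (J3), $C_u|_A$ is multiplication by an element of $A$. For $u\in A$ this element is $C_ue=C_eu=pu$, where $p=C_ee$. For $u,v,w\in A$ we get
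$$\langle (pu)v,w\rangle=C(u,v,w)=C(w,u,v)=\langle pw,uv\rangle=\langle p(uv),w\rangle .$$
Hence the eigenspaces of multiplication by $p$ are ideals. Since $A$ is simple, $p=\kappa e$. ∎

**Lemma 4.** *Each latitude $\Sigma_\varphi$ is a tight Lagrangian whose tangent spaces are Jordan subspaces. Its constant $\kappa$ is a fixed nonzero multiple of $\cot\varphi$. If $\varphi=\pi/2$, it is a real form. Otherwise it is disjoint from one of its $G$-translates.*

*Proof.* Identify $T_oM$ with $\mathfrak p$. A frame determines commuting subalgebras $\mathfrak s_m=\mathbb Ro_m\oplus\mathbb Cc_m\cong\mathfrak{su}(2)$, and in tube type $o=\sum o_m$. Put $\mathfrak s=\bigoplus\mathfrak s_m$. The orbit of $o$ under $\exp\mathfrak s$ is a totally geodesic polysphere $(S^2)^r$. The set $\mathbb T=\Sigma_\varphi\cap\mathfrak s$ is the product of the circles of colatitude $\varphi$ in its factors. In particular $\Sigma_\varphi\subset M$.

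Let $e=\sum c_m$. Along the geodesic $\cos\varphi\cdot o+\sin\varphi\cdot|o|e/|e|$, the tangent space of $\Sigma_\varphi$ is the constant subspace $\mathfrak h e=iA(e)=A(ie)$ of $\mathfrak g$. It is therefore parallel, and so it is a Jordan subspace. Its unit is tangent to the circle of colatitude $\varphi$ in the diagonal sphere of $(S^2)^r$. The geodesic curvature of this circle gives the value of $\kappa$. In particular $\Sigma_{\pi/2}$ is totally geodesic.

If $\varphi\neq\pi/2$, take $g$ with $go=-o$. Then $\mu_o$ has opposite signs on $\Sigma_\varphi$ and $g\Sigma_\varphi$, so they are disjoint.

For tightness, write a transversal $g$ near $1$ as $k_1ak_2$. Here $k_1,k_2\in H$ and $a=\exp Y$, with $Y$ small in $\mathfrak a=\bigoplus\mathbb Rc_m$. Transversal intersection counts are locally constant, so we may assume that $Y$ is regular.

A vector in $\mathfrak p\cap a\mathfrak p$ is fixed by $a^2$, so it commutes with $Y$ and lies in $\mathfrak a$. The set $\mathbb T\cap a\mathbb T$ has $2^r$ points. Any point of $\Sigma_\varphi\cap a\Sigma_\varphi$ differs from one of these by a vector of $\mathfrak p\cap a\mathfrak p$, and so lies in $\mathfrak s$. Thus the count is $2^r$ for every $\varphi$. Taking $\varphi=\pi/2$ and using [TT] gives $2^r=b(\Sigma)$. ∎

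## 4. An algebraic rigidity statement

Let $\mathcal F_m$ be the space of regular functions on $\mathbf H$ that are bounded by a multiple of $\|h\|^m$, where $\|h\|$ is the operator norm on $E$. The factors with two root lengths need separate attention. They are:

- **(Q)** odd quadrics: $E_j=\mathbb C^N$ with $N\geq3$ odd, and $h_j=sO$ with $s\in\mathbb C^*$, $O\in SO(N,\mathbb C)$;
- **(S)** $Sp(r)/U(r)$ with $r\ge3$: $E_j=S^2\mathbb C^r$, and $h_j=S^2g$ with $g\in GL(r,\mathbb C)$.

**Lemma 5.** *Each $\mathcal F_m$ is finite dimensional. Every element of $\mathcal F_1$ has the form $\sum_j(\lambda_j(h_j)+\sigma_j(h_j))$, where $\lambda_j$ is a linear form on $\operatorname{End}E_j$. The term $\sigma_j$ is a multiple of $s$ in case (Q), a linear form in $\Lambda^2g$ in case (S), and zero otherwise.*

*Proof.* The space $\mathcal F_m$ is invariant under left and right translations. It is therefore the sum of the matrix coefficient spaces of certain irreducible representations. Restricting the bound to a maximal torus shows that their weights lie in $m$ times the convex hull of the weights of $E$. Hence there are finitely many of them.

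Let $m=1$. The degrees of such a weight on the scalar groups of the $E_j$ are nonnegative integers with sum $1$. So the weight lies in the convex hull of the weights of a single $E_j$. It also lies in the root lattice, since $G$ is adjoint. A nonzero point of the root lattice in the convex hull of the roots of a simple Lie algebra is a root. Having degree $1$, this root is a weight of $E_j$.

The only $H_j$-dominant weights of $E_j$ are the highest root and, in cases (Q) and (S), the highest short root. The latter gives $s$ and $\Lambda^2g$ respectively. ∎

Fix a Lagrangian subspace $T\subset E$, and identify $(E,T)$ unitarily with $(\mathbb C^n,\mathbb R^n)$. Put $q(v)=v^\top v$. Then $|q(v)|\le|v|^2$, and $q(v)=|v|^2$ exactly when $v\in T$.

**Proposition 6.** *Let $f(z,h)=\sum_{m=0}^d(-1)^mp_m(h)z^{d-m}$ be monic, with coefficients in $\mathbb C[\mathbf H]$. Suppose that*

1. *$f(z,1)=(z-1)^d$;*
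2. *for each $h$, the squares of the roots of $f(\cdot,h)$ form a sub-multiset of the spectrum of $h^\top h$;*
3. *$T$ contains no Jordan subspace.*

*Then $f(z,k)=(z-1)^d$ for all $k$ in a group $K=\prod K_j$. Each $K_j$ is $H_j$, or $SO(N)$ in case (Q), or the image of a subgroup $Sp(r/2)\subset U(r)$ in case (S).*

*Proof.* The roots satisfy $\|h^{-1}\|^{-1}\le|z|\le\|h\|$. Hence $p_m\in\mathcal F_m$, and $p_1=\sum(\lambda_j+\sigma_j)$ as in Lemma 5. It suffices to find, for each $j$, a group $K_j$ on which $\lambda_j+\sigma_j$ is constant. Then on $K$ the $d$ roots have modulus one and sum $d$, so they all equal $1$.

Fix $j$, and write $\lambda,\sigma,\mathcal X$ for $\lambda_j,\sigma_j,\mathcal X_j$. Put $\epsilon=0$ if $\lambda=0$, and $\epsilon=1$ otherwise. In case (Q) with $\epsilon=0$ we can take $K_j=SO(N)$, so we exclude that case from now on.

*Step 1: a degree bound.* The regular function $p_d$ has no zeros and $p_d(1)=1$. By Rosenlicht's theorem it is a character. Let $s^{d_j}$ be its value on the scalar $s\in\mathbf H_j$. For $h$ near $1$ all roots are $1+O(\|h-1\|)$, so their sum and their product have the same differential at $1$. Therefore
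$$\lambda(1)+\sigma(1)=d_j. \tag{2}$$

Take $c$ and $D$ as in (J2), and extend $D$ by zero to the other factors. Then $p_d(w^{2D})=w^{2\delta}$, where $\delta=d_j\operatorname{tr}D/n_j$. For fixed $h',h''\in\mathbf H$ and $|w|\geq1$, the roots at $h'w^{2D}h''$ are bounded away from zero. So each $|p_m|$ is bounded there by a multiple of $|p_d|$, and
$$\deg_w p_m(h'w^{2D}h'')\le2\delta . \tag{3}$$
The case $m=0$ gives $\delta\geq0$. By (J2), $r\delta\le d_j$. If $\delta>0$, equality forces tube type.

*Step 2: the term $\lambda$.* Let $h',h''\in\mathbf H_j$. As $w\to\infty$, the element $h=w^{-2}h'w^{2D}h''$ tends to $v_1v_2^*$, where $v_1=h'c$ and $v_2=(h'')^*c$ are arbitrary points of $\mathcal X$. Also $p_1(h)\to\lambda(v_1v_2^*)$, since $\sigma(h'w^{2D}h'')=O(w)$. The spectrum of $h^\top h$ tends to $q(v_1)\overline{q(v_2)},0,\dots,0$. So at each pair $(v_1,v_2)$,
$$\lambda(v_1v_2^*)=0\qquad\text{or}\qquad\lambda(v_1v_2^*)^2=q(v_1)\overline{q(v_2)} .$$

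Suppose $\epsilon=1$. Since $\mathcal X$ is connected and spans $E_j$, the second equation holds identically, by analyticity. Fixing a suitable $v_2$, we find $e\in E_j$ with
$$q(v)=\langle v,e\rangle^2\quad(v\in\mathcal X),\qquad\text{and hence}\qquad\lambda(h)=\pm\langle he,e\rangle . \tag{4}$$
Write $e=\sum s_mc_m$ as in (J1). Then $s_m^2=q(c_m)\le1$. Thus $|\lambda(1)|=|e|^2\le r$, with equality only if $e$ is a maximal tripotent. Moreover (3), with $m=1$, gives $\delta\ge1$.

*Step 3: the term $\sigma$.* We show that there is an integer $\nu\ge0$ with
$$|\sigma(1)|\le\nu r/2,\qquad \epsilon+\nu/2\le\delta. \tag{5}$$
If $\sigma=0$, take $\nu=0$. Assume now that $\sigma\ne0$.

Let $W=E_j$ in case (Q). In case (S), let $W=S^2\mathbb C^2$, with the plane $\mathbb C^2\subset\mathbb C^r$ chosen so that $c\in W$, and put $N=3$. Identify $W$ unitarily with $\mathbb C^N$ so that $\mathcal X\cap W$ is the set of nonzero null vectors. Then $O_w=w^{2D-1}|_W$ lies in $SO(N,\mathbb C)$ and has eigenvalues $w,1,\dots,1,w^{-1}$.

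Let $\Pi_\tau\in\mathbf H$ act as the scalar $\tau$ on the other factors. On $E_j$ let it act as the identity in case (Q), and as $S^2\operatorname{diag}(1,1,\tau,\dots,\tau)$ in case (S). As $\tau\to0$ it tends to the orthogonal projection onto $W$. For $k_1,k_2\in H_j$, let $\iota_1,\iota_2:\mathbb C^N\to E$ be their restrictions to $W$, and put
$$h_w=\iota_1O_w\iota_2^*=\lim_{\tau\to0}w^{-1}k_1\Pi_\tau w^{2D}k_2^{-1}.$$

Along this family, $p_m$ is a Laurent polynomial in $(\tau,w)$ that is bounded as $\tau\to0$. It therefore has a limit $p_m(h_w)$. Elements of $\mathcal F_m$ are homogeneous of degree $m$ under scalars, so (3) gives
$$\deg_wp_m(h_w)\le2\delta-m. \tag{6}$$
The squares of the nonzero roots of $f(\cdot,h_w)$ form a sub-multiset of the spectrum of
$$R_w=\bar q_2\,O_w^\top q_1O_w,\qquad q_1=\iota_1^\top\iota_1,\quad q_2=\iota_2^\top\iota_2 .$$

The sum of the roots is $\lambda(h_w)+\Theta(k_1,k_2)$, where $\Theta$ is real analytic, independent of $w$, and not identically zero. In case (Q), $\Theta=\sigma(k_1k_2^{-1})$. In case (S), $\Theta$ is the value of the linear form defining $\sigma$ at $\pi_1\pi_2^*$. Here $\pi_1,\pi_2$ are the images under $k_1,k_2$ of a fixed unit vector of $\Lambda^2\mathbb C^2$.

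**Claim.** *There is a continuous function $\gamma$ on a dense open subset of $H_j$ such that, for $k_1,k_2$ in that subset and $w\to+\infty$, the following hold. Exactly $\epsilon$ roots are unbounded. An unbounded root equals $\lambda(h_w)+o(1)$ and has exact order $w$. The other roots converge, and each nonzero limit $\zeta$ satisfies $|\zeta|\le1$ and $\zeta^2=\gamma(k_1)\overline{\gamma(k_2)}$.*

We write $\gamma_1,\gamma_2$ for $\gamma(k_1),\gamma(k_2)$ and distinguish three cases.

(i) Suppose $q$ vanishes on $\mathcal X$. Then $\epsilon=0$. The matrices $q_1,q_2$ are scalars $\gamma_1,\gamma_2$ of modulus at most one, and $R_w=\gamma_1\bar\gamma_2I$.

(ii) Suppose $\epsilon=1$. By (4),
$$q_1=\gamma_1I+\xi_1\xi_1^\top,\qquad q_2=\gamma_2I+\xi_2\xi_2^\top,\qquad\lambda(h_w)=\pm\xi_1^\top O_w\bar\xi_2,$$
where $\xi_1=\iota_1^\top\bar e$ and $\xi_2=\iota_2^\top\bar e$. The numbers $\gamma_1,\gamma_2$ are eigenvalues of contractions, so they have modulus at most one.

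The matrix $R_w-\gamma_1\bar\gamma_2I$ has rank at most two, so $N-2$ eigenvalues of $R_w$ equal $\gamma_1\bar\gamma_2$. The other two have sum $\lambda(h_w)^2+\text{const}$ and constant product
$$\gamma_1(\gamma_1+\xi_1^\top\xi_1)\,\overline{\gamma_2(\gamma_2+\xi_2^\top\xi_2)}.$$
When $q(k_1c)q(k_2c)\neq0$, the term $\lambda(h_w)$ has exact order $w$. One of these two eigenvalues is then $\lambda(h_w)^2+O(1)$, and the other tends to $0$. Since the roots sum to $\lambda(h_w)+\Theta$, one of them must be $\lambda(h_w)+o(1)$.

(iii) Suppose $\epsilon=0$ and $q|_{\mathcal X}\neq0$. We are then in case (S), so $N=3$. Let $c,c',c''$ be unit eigenvectors of $O_w$ for $w,1,w^{-1}$. Put $\Delta_1(k)=q(kc)$, and let $\Delta_2(k)$ be the Gram determinant of $q$ on $kc,kc'$. Restrict to those $k$ with $q(kc)q(kc'')\neq0$. Then $\det R_w$ is constant, and
$$\operatorname{tr}\Lambda^mR_w=w^2\Delta_m(k_1)\overline{\Delta_m(k_2)}+O(w)\qquad(m=1,2).$$

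So one eigenvalue is unbounded, and the others tend to $\gamma_1\bar\gamma_2$ and $0$, where $\gamma=\Delta_2/\Delta_1$. The sum of the roots is constant, so the unbounded eigenvalue contributes no root. The same argument shows that the roots are bounded as $w\to0$. The Laurent polynomials $p_m(h_w)$ are therefore constant, and so are the roots. Setting $w=1$ shows that they have modulus at most one. This proves the Claim.

By the Claim, $\Theta$ is the sum of the nonzero limits. Let $\nu\ge1$ be the largest number of nonzero limits that occurs. Then $|\Theta|\le\nu$ everywhere. For a pair attaining this number, $p_{\epsilon+\nu}(h_w)$ has degree exactly $\epsilon$. Now (6) gives $2\epsilon+\nu\le2\delta$. In case (Q) we have $r=2$ and $|\sigma(1)|=|\Theta|$, so (5) follows.

In case (S), $\Theta^2$ is at each point one of finitely many multiples of $\gamma_1\bar\gamma_2$. A single multiple therefore works on some open set where $\Theta\neq0$. Near a point $(k_1^0,k_2^0)$ of that set,
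$$\Theta(k_1,k_2)\,\Theta(k_1^0,k_2^0)=\Theta(k_1,k_2^0)\,\Theta(k_1^0,k_2).$$
By analyticity this holds everywhere. Hence $\sigma=\nu\langle(\Lambda^2g)\beta',\beta\rangle$ for some $\beta,\beta'\in\Lambda^2\mathbb C^r$.

Since $|\Theta|\le\nu$, we can scale $\beta,\beta'$ so that their products with unit decomposable bivectors have modulus at most one. In a suitable orthonormal basis, $\beta=\sum t_m\,x_{2m-1}\wedge x_{2m}$ with $0\le t_m\le1$. Thus $|\beta|^2\le r/2$, and likewise for $\beta'$. This proves (5). If $|\sigma(1)|=\nu r/2$, then $r$ is even and all $t_m=1$. In that case $\sigma$ is constant on the stabilizer $Sp(r/2)$ of $\beta$.

*Step 4: equality.* The previous steps give
$$d_j=\lambda(1)+\sigma(1)\le r(\epsilon+\nu/2)\le r\delta\le d_j,$$
so equality holds throughout.

If $\epsilon=1$, then $E_j$ has tube type and $e$ is a maximal tripotent. By (4) and (J3), every primitive idempotent $c$ of $A(e)$ satisfies $q(c)=1=|c|^2$. Thus $A(e)\subset T$, contrary to hypothesis 3.

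Hence $\epsilon=0$. If $\sigma=0$, take $K_j=H_j$. Otherwise we are in the equality case of Step 3 for (S), and we take the image of $Sp(r/2)$. ∎

## 5. The tangent spaces of a tight Lagrangian

**Proposition 7.** *If $L$ is tight and $C\ne0$ at $x$, then $T=T_xL$ contains a Jordan subspace.*

*Proof.* Suppose it does not. Identify $(T_xM,T)$ with $(\mathbb C^n,\mathbb R^n)$.

*Step 1: a fold near the geodesic symmetry.* Following a device of Ejiri [E], let $u$ maximize $C$ on the unit sphere of $T$, with value $\alpha>0$. The first and second derivative tests show that $C_uu=\alpha u$ and that $C_u\le\alpha/2$ on $u^\perp$.

Take a curve with velocity $u$, and use the notation of (1). For small $t>0$, $S_t$ has a simple eigenvalue $\tan\theta_t$, with $\theta_t/t\to\alpha$ and unit eigenvector $u_t\to u$. We have $T_t=U_tT$, where $U_t=\exp(i\arctan S_t)$ is symmetric and unitary.

Extend $C$ from $T$ to a complex cubic polynomial on $E$. In the same way, extend the cubic form of $a_t^{-1}L$ from $T_t$ to a polynomial $C^t$. Then $C^t\to C$. For $h\in\mathbf H$ put
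$$R_t(h)=h^\top U_t^{-2}h,\qquad P_t(z,h)=\det\big(z^2-R_t(h)\big).$$
Call a zero $(z,h)$ of $P_t$ *simple* if $z$ is a simple root of $P_t(\cdot,h)$. The kernel of $z^2-R_t(h)$ is then a line $\mathbb Cv$. Call a simple zero *good* if
$$C^t(z^{-1}hv)=C(v). \tag{7}$$

For $h\in H$, the matrix $R_t(h)$ is symmetric and unitary. So every root has $|z|=1$, and the kernel is spanned by real vectors. For a unitary $V$ and a real $v$, the vector $Vv$ is real exactly when $V^\top Vv=v$. Taking $V=z^{-1}U_t^{-1}h$, we see that the kernel is the complexification of
$$\{v\in T: z^{-1}hv\in T_t\}.$$

By Lemma 2, a simple zero with $h\in H$ and $a_tz^{-1}h\in\mathcal U$ is therefore good. On the other hand, put $z_t=\exp(-i\theta_t)$. The zeros $(\pm z_t,1)$ are simple, with $v=u_t$. For small $t$ the zero $(-z_t,1)$ is not good, since the two sides of (7) tend to $-\alpha$ and $\alpha$.

*Step 2: goodness propagates.* The ring $\mathbb C[\mathbf H]$ is an integrally closed domain. Hence $P_t$ is a product of monic irreducible polynomials in $\mathbb C[\mathbf H][z]$, each with irreducible zero set. The roots of $P_t(\cdot,1)$ tend to $\pm1$. Take $t$ so small that $a_tz^{-1}\in\mathcal U$ for each root $z$ near $1$.

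Let $p$ be an irreducible factor such that $p(\cdot,1)$ has a root near $1$. We claim that every simple zero of $P_t$ on $Z=\{p=0\}$ is good.

The simple zeros form a Zariski open subset of $Z$, on which (7) is an algebraic condition. If the claim fails, the simple zeros that are not good form a nonempty Zariski open subset of $Z$. Its complement projects into a proper subvariety of $\mathbf H$. Every neighbourhood of $1$ in $H$ is Zariski dense in $\mathbf H$, so we can choose $h\in H$ outside this subvariety and arbitrarily close to $1$. By continuity, $p(\cdot,h)$ has a root $z$ with $a_tz^{-1}h\in\mathcal U$. The zero $(z,h)$ is simple and not good, contradicting Step 1.

*Step 3: passing to the limit.* Let $f_t$ be the irreducible factor vanishing at $(z_t,1)$. Since $P_t$ is even in $z$, the polynomial $f_t(-z,h)$ is also an irreducible factor, up to sign. It vanishes at $(-z_t,1)$, which is not good. By Step 2 it has no root near $1$ when $h=1$.

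So all roots of $f_t(\cdot,1)$ are near $1$. In particular the two factors are distinct, and $f_t(z,h)f_t(-z,h)$ divides $P_t$.

The roots of $f_t(\cdot,h)$ are bounded by $\|h\|$. The coefficients of $f_t$ are thus bounded in the finite dimensional spaces $\mathcal F_m$. Along a sequence $t\to0$, the degree is constant and $f_t\to f$. From now on $t$ runs through this sequence. The limit $f$ satisfies the hypotheses of Proposition 6. Let $K$ be the resulting group.

*Step 4: for small $t$, $f_t(z,k)=f_t(z,1)$ for all $k\in K$.* Let $k:\mathbb C^*\to\mathbf H$ be the complexification of a circle subgroup of $K$. Write $\Lambda^mk(w)=\sum_a w^a\Pi_a$, with orthogonal projections $\Pi_a$. Up to sign, the coefficient of $z^{2n-2m}w^l$ in $P_t(z,hk(w))$ is
$$\sum_{a+b=l}\operatorname{tr}\big(\Lambda^mR_t(h)\,\Pi_a\Pi_b^\top\big).$$
For $(t,h)=(0,1)$ this equals $\sum_{a+b=l}\|\Pi_a\Pi_b^\top\|_{HS}^2$. So a coefficient that vanishes at $(0,1)$ vanishes for all $(t,h)$.

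Write $P_t=f_tg_t$ and $P_0=fg$, so that $g_t\to g$. Let $\mathcal N$ denote the Newton polygon in $(z,w)$. Here $P_t,f_t,g_t$ are evaluated at $hk(w)$, and $P_0,f,g$ at $k(w)$. We have just shown that $\mathcal N(P_t)\subset\mathcal N(P_0)$. For $(t,h)$ near $(0,1)$, continuity gives $\mathcal N(g)\subset\mathcal N(g_t)$. Newton polygons add under multiplication, so
$$\mathcal N(f_t)+\mathcal N(g)\subset\mathcal N(P_t)\subset\mathcal N(P_0)=\mathcal N(f)+\mathcal N(g).$$

Therefore $\mathcal N(f_t)\subset\mathcal N(f)$. Since $f(z,k(w))=(z-1)^d$, the polynomial $f_t(z,hk(w))$ is independent of $w$. This holds for $h$ near $1$, and hence for all $h$. Finitely many circle subgroups generate $K$, so the assertion follows.

*Step 5: the contradiction.* By Step 4, $(z_t,k)$ is a zero of $f_t$ for all $k\in K$. It is a simple zero of $P_t$ for $k=1$, and hence for $k$ in a dense open subset of $K$. By Baire's theorem, for a dense set of $k$ it is simple for all $t$ in our sequence. By Step 2 it is then good.

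Fix such a $k$. Choose unit vectors $v_t\in T$ and vectors $y_t\in T$ with
$$kv_t=z_t(1+iS_t)y_t .$$
Along a subsequence, $v_t\to v$ and $y_t\to y=kv\in T$. Both $kv_t$ and $y$ lie in the Lagrangian subspace $kT$, so
$$0=\operatorname{Im}\langle kv_t,y\rangle=\cos\theta_t\,\langle S_ty_t,y\rangle-\sin\theta_t\,\langle y_t,y\rangle .$$
Dividing by $t$ and taking the limit gives $\langle C_uy,y\rangle=\alpha$. Since $\alpha$ is the simple top eigenvalue of $C_u$, we get $y=\pm u$.

Thus $k^{-1}u\in T$, and the limit of (7) gives $C(k^{-1}u)=\alpha$. By continuity, $Ku\subset T$ and $C=\alpha$ on $Ku$. As $C$ is odd, it remains to show that $-u\in Ku$.

The real span $V$ of $Ku$ is an isotropic $K$-submodule. Each $K_j$ has no nonzero fixed vector in $E_j$, so averaging over $K_j$ shows that the component $u_j$ lies in $V$. If $K_j=H_j$, then $-1\in K_j$.

Otherwise $E_j$ is the complexification of the absolutely irreducible real representation $\mathbb R^N$ of $SO(N)$, or of the adjoint representation of $Sp(r/2)$. The proper real submodule $V\cap E_j$ is then zero or a scalar multiple of this real representation. In both representations every vector is conjugate to its negative; in the second case this is because the Weyl group contains $-1$. Hence $-u_j\in K_ju_j$ for every $j$, and $-u\in Ku$. ∎

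## 6. Proof of Theorem A

A product of Lagrangians is tight exactly when both factors are. Indeed, intersection counts and Betti sums are multiplicative, and near the identity each transversal count is at least the corresponding Betti sum. By [TT] and Lemma 4, the Lagrangians listed in part 2 are therefore tight.

Conversely, let $L$ be tight. We use induction on the number of irreducible factors of $M$. If $C\equiv0$, then $L$ is a real form.

Otherwise, consider for each $j$ the closed set of points where $TL$ contains a Jordan subspace tangent to $M_j$. By Proposition 7, these finitely many sets cover the nonempty open set $\{C\neq0\}$. So one of them, say the one for $M_1$, has an interior point $x$. Write $M=M_1\times M'$ and $x=(x_1,x')$.

Lemma 3 gives $T_xL=A(e)\oplus T'$ and a constant $\kappa$. By Lemma 4 and (J1), there is a latitude $L_1\subset M_1$ through $x_1$ with tangent space $A(e)$ and the same cubic form as $L$ on $A(e)$. It is an orbit of the stabilizer $H_o$ of a point $o\in M_1$.

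For $X\in\mathfrak h_o$, the function $\mu_X$ is constant on $L_1$. The $M_1$-components of the tangent space and of the second fundamental form of $L$ at $x$ agree with those of $L_1$. Hence the differential and the Hessian of $\mu_X|_L$ vanish at $x$. By Lemma 1, $\mu_X$ is constant on $L$.

Since $L$ is Lagrangian, it is therefore $H_o$-invariant. Its projection to $M_1$ lies in the fibre of the $H_o$-moment map that contains $L_1$. Along the orbit $L_1$, this moment map has rank $\dim L_1=\operatorname{codim}L_1$. So $L_1$ is a connected component of the fibre, and $L$ projects into $L_1$.

As $H_o$ is transitive on $L_1$ and acts trivially on $M'$, we obtain $L=L_1\times L'$. Here $L'\subset M'$ is a tight Lagrangian, and part 2 follows by induction.

If $L$ is globally tight, then it meets all its translates, since an empty intersection is transversal. By Lemma 4, every latitude factor has $\varphi=\pi/2$, so $L$ is a real form. The converse is [TT]. ∎

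**Remark.** Consider $L=\{x+y+z=0\}\cong SO(3)$ in the product of three unit spheres. It is Lagrangian. Its height functions lift to quadratic forms on $S^3$, so each Morse height function has $4=b(L)$ critical points. By Theorem A, however, every tight Lagrangian in $(S^2)^3$ is diffeomorphic to $T^3$ or $S^1\times S^2$. So perfect height functions do not imply tightness, contrary to the converse statements in [GP, Proposition 1] and [GSV, Theorem 6.6]. We do not use those statements.

## 7. Proof of Theorem B

The reduction to rank one follows the approach of [GP]. Let $L$ be a tight homology sphere. Every Morse height function on $L$ has two critical points. By the Chern–Lashof theorem [CL], $L$ is a convex hypersurface in an affine subspace $\eta+V$ of $\mathfrak g$, where we take $\eta\perp V$. Since $M$ lies in a sphere centred at $0$, $L$ is a round sphere with centre $\eta$.

The space $\mathfrak k=V^\perp$ consists of those $X$ for which $\mu_X|_L$ is constant. It is therefore the Lie algebra of the connected stabilizer $K$ of $L$, and $\eta$ is central in $\mathfrak k$. For $x\in L$, the Lagrangian condition gives
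$$T_xL=[(T_xL)^\perp,x]=[\mathfrak k\oplus\mathbb Rx,x]=[\mathfrak k,x].$$
So $K$ is transitive on $L$, and hence on the unit sphere of $V\cong\mathfrak g/\mathfrak k$. Also $\mathfrak k$ contains no nonzero ideal of $\mathfrak g$, since $L$ cannot contain a symplectic factor of $M$.

By the classification of compact isotropic homogeneous spaces (see [GP, §4]), $(\mathfrak g,\mathfrak k)$ is a symmetric pair of rank one, or $(\mathfrak g_2,\mathfrak{su}(3))$, or $(\mathfrak{so}(7),\mathfrak g_2)$. In the last two cases $\eta=0$, and $M$ is $G_2/U(2)=Q^5$ or $SO(7)/U(3)=Q^6$ [GP, §5]. These have larger isometry groups, contrary to our choice of $G$.

For the pairs associated with $S^{n+1}$ ($n\ge2$), $\mathbb HP^{n+1}$ ($n\geq1$) and $\mathbb OP^2$, the algebra $\mathfrak k$ has trivial centre. Then $\eta=0$, and we obtain (a), (c) and (d). For $(\mathfrak{su}(n+1),\mathfrak u(n))$ the centre is a line, and $\eta$ may be any point of it. Dividing by $i$ and subtracting a scalar matrix gives (b), where $a=b$ exactly when $\eta=0$.

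Conversely, each listed $L$ is a half-dimensional $K$-orbit on which the $K$-moment map is constant. It is therefore Lagrangian. It is also a round sphere in $\mathfrak g$. A finite intersection of two round spheres has at most two points, and for transversal $g$ near $1$ there are at least $b(L)=2$. So $L$ is tight.

If $\eta=0$, then $L$ is a real flag manifold. It is thus a real form, and it is globally tight by [IIOST, Corollary 1.2].

Finally, consider (b) with $a\ne b$. Every matrix in $L$ has diagonal $(0,\dots,0,a-b)$. Conjugation by a suitable permutation matrix moves $L$ off itself, so $L$ is not globally tight. By uniqueness of the moment map, an antiholomorphic isometry of $M$ is the restriction of $-\theta$ for an automorphism $\theta$ of $\mathfrak g$. If it fixed $L$ pointwise, then $\theta$ would be $-1$ on $\mathbb R\eta\oplus V$. This contradicts $[\eta,V]=V$. So $L$ is not a real form. ∎
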